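\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dkl}{D_{\mathrm{KL}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ms}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{\Large Constant Marginal Costs of Information\\
without Continuity or Monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

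\begin{document}
\maketitle

\begin{abstract}
Pomatto, Strack and Tamuz showed that a continuous cost of information with constant marginal costs is a weighted sum of Kullback-Leibler divergences, and conjectured that continuity is redundant. We prove the conjecture for every finite number of states, and we do so without assuming Blackwell monotonicity. The characterization holds on their domain, on finite experiments, on bounded experiments, and on all experiments with finite divergences. With a continuum of states, the same axioms characterize an integral of divergences plus an integral of Fisher information.
\end{abstract}

\section{Introduction}

What does it mean for information to be produced at constant marginal cost? \citet{PST}, henceforth PST, propose two requirements. Costs should add up over independent experiments, and an experiment that is run with probability one half should cost half as much. They show that a cost that meets these requirements, and does not distinguish between equivalent experiments, has the form
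\begin{equation}\label{eq:llr}
C(\mu)=\sum_{i\neq j}\beta_{ij}\,\dkl(\mu_i\Vert\mu_j),
\end{equation}
where $\mu_i$ is the distribution of the signal in state $i$. They call this a \emph{log-likelihood ratio} (LLR) cost.

Their theorem needs one more assumption: uniform continuity in a metric built from total variation and finitely many moments of the log-likelihood ratios. This assumption has no clear economic content, and PST conjecture that it can be dropped. So far it has been removed only for experiments with bounded likelihood ratios, and only by assuming instead that the cost is monotone in the Blackwell order. PST do this for two states, and \citet{BI} for any finite number. Boundedness excludes, among others, every informative measurement with normal noise.

\paragraph*{Representation.} We show that nothing has to be assumed in place of continuity. On the domain of PST, every non-negative cost that respects Blackwell equivalence and meets the two requirements is an LLR cost (Theorem~\ref{thm:main}). Continuity and Blackwell monotonicity are thus both conclusions. The same is true on the smaller domains of finite and of bounded experiments, and on the largest domain on which all the divergences in \eqref{eq:llr} are finite.

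\paragraph*{A Continuum of States.} PST leave open how to extend their theory to a continuum of states. We give the extension for smooth experiments on a compact convex set in $\RR^d$ (Theorem~\ref{thm:cont}). The sum in \eqref{eq:llr} becomes an integral, and exactly one new term appears, a weighted integral of the Fisher information.

\paragraph*{Scope and Limitations.} The domain matters. If it allows all log-likelihood ratios with a finite moment of some fixed order below one, then only the zero cost satisfies the axioms. There are also intermediate domains on which the axioms, even together with monotonicity, admit costs that depend only on the tails of the likelihood ratios. We do not classify all domains. Like PST, we consider only experiments that never rule out a state.

\section{Model}\label{sec:model}

Until \S\ref{sec:continuum}, the set $\Theta$ of states is finite and has at least two elements. An \emph{experiment} $\mu=(S,(\mu_i)_{i\in\Theta})$ is a family of mutually absolutely continuous probability measures on a measurable space $S$ of signals. We write $\ell_{ij}=\log(\dd\mu_i/\dd\mu_j)$, so that $\dkl(\mu_i\Vert\mu_j)=\int\ell_{ij}\,\dd\mu_i$. We consider the following domains:
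\begin{itemize}
\item $\cF$, the experiments with finitely many signals;
\item $\cB$, the experiments for which every $\ell_{ij}$ is essentially bounded;
\item $\cE_r$, for $0\le r<\infty$, the experiments with $\int|\ell_{ij}|^r\,\dd\mu_k<\infty$ for all $i,j,k$;
\item $\cE=\cE_\infty=\bigcap_{r<\infty}\cE_r$.
\end{itemize}
The domain of PST is $\cE$. The class $\cE_1$ consists exactly of the experiments whose divergences are all finite. A \emph{cost} on a domain $\cD$ is any function $C\colon\cD\to[0,\infty)$. It is not assumed to be measurable or locally bounded.

\subsection{Axioms}

Two experiments are \emph{Blackwell equivalent} if they have the same value in every decision problem. The product $\mu\otimes\nu$ is the experiment $(S\times T,(\mu_i\times\nu_i))$, where $T$ is the signal space of $\nu$. The \emph{dilution} $\alpha\cdot\mu$ runs $\mu$ with probability $\alpha$, and otherwise returns a new, uninformative signal.

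\begin{ax}\label{ax:1}
Blackwell equivalent experiments have the same cost.
\end{ax}
\begin{ax}\label{ax:2}
$C(\mu\otimes\nu)=C(\mu)+C(\nu)$ for all $\mu,\nu\in\cD$.
\end{ax}
\begin{ax}\label{ax:3}
$C(\frac12\cdot\mu)=\frac12C(\mu)$ for all $\mu\in\cD$.
\end{ax}

\subsection{Discussion}

Axioms~\ref{ax:1} and~\ref{ax:2} are those of PST. Their third axiom requires $C(\alpha\cdot\mu)=\alpha C(\mu)$ for all $\alpha\in[0,1]$, and they remark that under their other assumptions $\alpha=1/2$ is enough. We assume only this weaker form.

Axiom~\ref{ax:1} is much weaker than Blackwell monotonicity, even in the presence of Axiom~\ref{ax:2}. For example, the variance of $\ell_{ij}$ under $\mu_i$ satisfies both axioms. It is not monotone, since it tends to zero along a sequence of increasingly accurate symmetric binary experiments on two states.

\section{Representation}

\begin{thm}\label{thm:main}
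Let $\Theta$ be finite, and let $\cD$ be $\cF$, $\cB$, or $\cE_r$ with $1\le r\le\infty$. A cost $C$ on $\cD$ satisfies Axioms~\ref{ax:1}--\ref{ax:3} if and only if there are coefficients $\beta_{ij}\geq0$, $i\neq j$, such that \eqref{eq:llr} holds for every $\mu\in\cD$. The coefficients are uniquely determined by $C$.
\end{thm}

The case $\cD=\cE$ is Theorem 1 of PST with the continuity axiom deleted, and it proves their conjecture. The case $\cD=\cB$ removes monotonicity from the characterization of \citet{BI}.

The range $r\geq1$ cannot be enlarged, except in a trivial way.

\begin{prop}\label{prop:heavy}
If $0\le r<1$, the only cost on $\cE_r$ that satisfies Axioms~\ref{ax:1}--\ref{ax:3} is $C=0$.
\end{prop}

One might expect the result for unbounded experiments to follow from the bounded case by monotone approximation. The next example shows that it does not. Let $\Theta=\{0,1\}$, and let $\cW$ be the class of experiments with $\mu_i(|\ell_{10}|>t)=O(t^{-3/2})$ as $t\to\infty$, for both $i$. This class is closed under products and dilutions, and $\cE_{3/2}\subset\cW\subset\cE_1$.

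\begin{prop}\label{prop:tail}
There is a Blackwell monotone cost on $\cW$ that satisfies Axioms~\ref{ax:1}--\ref{ax:3}, vanishes on $\cB$, and is not identically zero. In particular, it is not an LLR cost.
\end{prop}

\section{Learning about a Continuous State}\label{sec:continuum}

Now let $\Theta\subset\RR^d$, $d\geq1$, be a \emph{convex body}, that is, a compact convex set with nonempty interior. Call a function on $\Theta$ \emph{smooth} if it is infinitely differentiable in the interior, and it and all its derivatives extend continuously to $\Theta$. Let
\[
\Vert f\Vert_k=\sum_{|\gamma|\le k}\frac{1}{\gamma!}\,\sup_\Theta|\partial^\gamma f|.
\]

Fix a state $i_0$. We consider experiments of the form $\dd\mu_i(s)=e^{\ell_s(i)}\,\dd\mu_{i_0}(s)$, where $s\mapsto\ell_s$ is a measurable map into the smooth functions that vanish at $i_0$. As before, $\cF$ consists of those with finitely many signals. We let $\cE$ consist of those with
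\[
\int\Vert e^{\ell_s}\Vert_0\,(1+\Vert\ell_s\Vert_k)^k\,\dd\mu_{i_0}(s)<\infty\quad\text{for every }k.
\]
For finite $\Theta$, with every norm read as the supremum norm, this condition defines the domain of PST. Normal measurements of the state satisfy it. Two experiments are Blackwell equivalent if their restrictions to every finite set of states are. The \emph{Fisher information} of $\mu$ at $i$ is the matrix
\[
\cI_\mu(i)=\int\nabla\ell_s(i)\nabla\ell_s(i)^{\top}\,\dd\mu_i(s).
\]

\begin{thm}\label{thm:cont}
Let $\Theta$ be a convex body, and let $\cD$ be $\cF$ or $\cE$. A cost $C$ on $\cD$ satisfies Axioms~\ref{ax:1}--\ref{ax:3} if and only if
\begin{equation}\label{eq:lk}
C(\mu)=\int_{i\neq j}\dkl(\mu_i\Vert\mu_j)\,\dd\beta(i,j)+\frac12\int_\Theta\operatorname{tr}\big(\cI_\mu(i)\,\dd M(i)\big)
\end{equation}
for every $\mu\in\cD$, where $\beta$ is a positive Borel measure on pairs of distinct states with $\int|i-j|^2\,\dd\beta<\infty$, and $M$ is a finite Borel measure on $\Theta$ with values in the positive semidefinite $d\times d$ matrices. The pair $(\beta,M)$ is uniquely determined by $C$.
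\end{thm}

The measure $\beta$ prices evidence that separates two distinct states. The measure $M$ prices evidence that separates a state from its immediate neighbors, and it can depend on the direction. The formula has the same structure as the L\'evy--Khintchine formula, with $\beta$ in the role of the jumps and $M$ in the role of the diffusion.

Two familiar costs are special cases. The choice $M=0$ and $\dd\beta=\kappa|i-j|^{-2}\,\dd i\,\dd j$ is the continuous version of the inverse-square coefficients that PST propose for one-dimensional problems. On an interval, the choice $\beta=0$, with $M$ proportional to the prior, is the Fisher information cost of \citet{HW}. For every $(\beta,M)$, observing the state with independent normal errors of variance $\sigma^2$ in each coordinate costs
\[
\frac{1}{2\sigma^2}\Big(\int|i-j|^2\,\dd\beta+\operatorname{tr}M(\Theta)\Big),
\]
which is proportional to the precision.

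\section{Related Literature}

\paragraph{Additive Costs.} The proof of PST shows that the cost is a function of finitely many moments and then studies cumulants, following \citet{Mattner}. Continuity is what makes the first of these steps possible. We use neither step.

The earlier results without continuity go through large-sample Blackwell dominance. \citet{MPST} represent monotone additive functions of bounded two-state experiments as mixtures of R\'enyi divergences, and PST deduce their two-state result from this. \citet{FFHT} treat large-sample dominance with many states. \citet[Remark 1]{BI} build on it to characterize LLR costs on $\cB$ by monotonicity, additivity and linearity in dilutions. This is the closest earlier result to Theorem~\ref{thm:main}. \citet{Haapasalo} extends the R\'enyi representation to bounded many-state experiments on general signal spaces; see also \citet{Bal}. All of these representations assume monotonicity. For the stochastic order on real random variables, \citet{FMT} find a threshold at the first moment similar to the one in Proposition~\ref{prop:heavy}.

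\paragraph{Continuous States.} \citet{HW} obtain the Fisher information cost as a limit of neighborhood-based costs. \citet{BZ} observe that it is also a limit of sums of divergences, and \citet{Zhang} makes that limit precise. Theorem~\ref{thm:cont} derives both kinds of cost from the axioms and shows that there are no others.

\paragraph{Methods.} Viewing experiments as elements of a semiring, with divergences as derivations, is the approach of \citet{Fritz} and \citet{FFHT}. Relative entropy has been characterized by a chain rule, for example by \citet{Leinster}; here a chain rule is derived rather than assumed. Lemma~\ref{lem:dilution} uses a P\'olya multiplier and the doubling argument of \citet{Hyers}. The Hilbert space in Lemma~\ref{lem:form} is modeled on the one that \citet{CS} attach to a Dirichlet form. Lemma~\ref{lem:approx} adapts the usual proof that positive functionals on Banach lattices are bounded. The example in Proposition~\ref{prop:tail} is in the spirit of the singular traces of \citet{Dixmier}.

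\section{Proof Sketch}

\noindent\textbf{Step 1.} We write independent combination as multiplication, mixing as addition, and the uninformative experiment as $1$. Running two experiments with small probabilities, $(1+a)(1+b)$, is almost the same as running their mixture, $1+a+b$. Without continuity, ``almost'' is of no use. We replace it by an exact identity,
\[
(1+a+b)(1+u)=(1+a)(1+b)\big(1+(a+b)^3\big),
\]
where $u$ is of second order and has non-negative coefficients. So $1+u$ is, after normalization, an experiment, and its cost is non-negative. This shows that $C$ is convex in mixtures. Convexity in turn bounds the cost of $1+u$, and shows that $C$ is linear in mixtures.

\smallskip\noindent\textbf{Step 2.} Linearity and additivity give a chain rule: the extra cost of running $\mu$ after a signal with likelihood function $p$ is $\int p\,\dd m$, for a measure $m$ on $\Theta$ that depends on $\mu$. This measure is positive, since otherwise running $\mu$ many times after that signal would have negative cost. This is the source of Blackwell monotonicity.

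\smallskip\noindent\textbf{Step 3.} On finite experiments, the cost is now a sum over signals of a convex function of the likelihood. The chain rule expresses the second derivative of this function at every point through a single bilinear form, and it forces that form to be the one associated with \eqref{eq:llr} or \eqref{eq:lk}.

\smallskip\noindent\textbf{Step 4.} The domains $\cE_r$ are closed under countable mixtures with summable moments. A finite non-negative cost is therefore bounded by a single moment, and this allows us to approximate any experiment by finite ones. A similar argument works for $\cB$. It is this step that fails for $\cW$.

\section{Conclusions}

The LLR cost rests on constant marginal costs alone, and the same axioms determine its extension to a continuum of states. Two questions remain open. One is to describe exactly which domains carry tail costs such as the one in Proposition~\ref{prop:tail}. The other is to extend Theorem~\ref{thm:cont} to unbounded state spaces.

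\appendix

\section{Preliminaries}\label{app:pre}

We prove the two theorems together. Thus $\Theta$ is finite or a convex body, and $\cD$ is any of the domains $\cF,\cB,\cE_r$ defined for it, including $\cE_r$ with $r<1$ when $\Theta$ is finite. For finite $\Theta$, every function is smooth, every norm $\Vert\cdot\Vert_k$ is the supremum norm, integrals against $\beta$ are sums over $i\neq j$, and all terms involving $M$ are omitted. Then \eqref{eq:lk} reduces to \eqref{eq:llr}.

\subsection{Experiments as Measures}

Let $\cA$ be the algebra of smooth functions on $\Theta$, and let $\cA_+$ be its strictly positive elements. The norms $\Vert\cdot\Vert_k$ are submultiplicative, and they make $\cA$ a separable Fr\'echet space. Fix $i_0\in\Theta$, let $G=\{f\in\cA:f(i_0)=0\}$, and define
\[
w_k(f)=\Vert e^f\Vert_0\,(1+\Vert f\Vert_k)^{\min\{k,r\}}.
\]
Here $r$ is the index of $\cD=\cE_r$, and we take $r=0$ when $\cD=\cB$. The weights increase with $k$ and satisfy $1\le w_k(f+g)\le w_k(f)w_k(g)$.

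Let $\cP$ be the cone of finite positive Borel measures $a$ on $G$ that have finite support (if $\cD=\cF$), that have bounded support (if $\cD=\cB$), or that satisfy $\int w_k\,\dd a<\infty$ for all $k$ (if $\cD=\cE_r$). This cone is closed under restriction to Borel sets and under convolution. We write convolution as multiplication, and we write $1$ for the unit mass at $0$. The \emph{likelihood} of $a$ is the function
\[
\ms{a}(i)=\int e^{f(i)}\,\dd a(f).
\]
It belongs to $\cA_+$ when $a\neq0$. For a convex body this follows by differentiating under the integral, because $\Vert e^f\Vert_k$ is at most a constant times $\Vert e^f\Vert_0(1+\Vert f\Vert_k)^k$. The map $a\mapsto\ms a$ is additive and multiplicative.

For $p\in\cA_+$, let $[p]$ be the mass $p(i_0)$ at the point $\log(p/p(i_0))$. Then
\[
\ms{[p]}=p,\qquad[p][q]=[pq],\qquad[tp]=t[p]\quad(t>0).
\]

To an experiment we associate the distribution, in state $i_0$, of the function $i\mapsto\log(\dd\mu_i/\dd\mu_{i_0})$. This is an element of $\cP$ with likelihood $1$. Conversely, every such element $a$ arises from the experiment with measures $e^{f(i)}\,\dd a(f)$. Two experiments with the same distribution induce the same distribution of posteriors on every finite set of states, so they are Blackwell equivalent. Under Axiom~\ref{ax:1} we may therefore identify experiments with the elements $\mu\in\cP$ that satisfy $\ms\mu=1$. With this identification,
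\[
\mu\otimes\nu=\mu\nu,\qquad\alpha\cdot\mu=(1-\alpha)+\alpha\mu,
\]
and the finite experiment whose signals have likelihood functions $p_s$ is $\sum_s[p_s]$.

\subsection{Sufficiency of the Representation}\label{app:suff}

The divergence is non-negative, Blackwell monotone, additive over products and linear in dilutions, and it is finite on $\cE_1$. This gives the ``if'' part of Theorem~\ref{thm:main}.

For a convex body, write $\delta f=f(j)-f(i)$. Then
\[
\dkl(\mu_i\Vert\mu_j)=\int e^{f(i)}\big(e^{\delta f}-1-\delta f\big)\,\dd\mu(f),
\]
and the integrand is at most $\frac12|i-j|^2\Vert e^f\Vert_0\Vert f\Vert_1^2$. So the first term of \eqref{eq:lk} is finite. By dominated convergence, $\cI_\mu$ is continuous, and
\[
v^\top\cI_\mu(i)v=\lim_{t\to0}2t^{-2}\dkl(\mu_i\Vert\mu_{i+tv})
\]
at interior states $i$. Hence $\cI_\mu$ inherits the listed properties of the divergence. This gives the ``if'' part of Theorem~\ref{thm:cont}.

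\section{Dilutions, Mixtures and the Chain Rule}

In this appendix and the next, $C$ is a cost on $\cD$ that satisfies Axioms~\ref{ax:1}--\ref{ax:3}. Axiom~\ref{ax:2} gives $C(1)=0$. If $a\in\cP$ has a constant positive likelihood, we write $L(a)=C(a/\ms a)$. Then $L\geq0$ and $L(ab)=L(a)+L(b)$.

For $a,b\in\cP$, put
\[
c=a+b,\qquad u=ab+c\,(a^2+ab+b^2)+abc^2\in\cP.
\]
We have $1+u=1+c^3+ab(1-c+c^2)=(1+c+ab)(1-c+c^2)$. Multiplying by $1+c$ gives
\[
(1+c)(1+u)=(1+a)(1+b)(1+c^3).
\]
So whenever $a$ and $b$ are positive multiples of experiments,
\begin{equation}\label{eq:key}
L(1+c)+L(1+u)=L(1+a)+L(1+b)+L(1+c^3).
\end{equation}

\begin{lem}\label{lem:dilution}
$C(t\cdot\mu)=t\,C(\mu)$ for every experiment $\mu$ and every $t\in[0,1]$.
\end{lem}

\begin{proof}
We first prove a crude bound. Let $t\in[\frac12,1]$ and $\eta=1-t+t\mu$. By Axiom~\ref{ax:3}, applied twice, $L(3+\eta)=C(\eta)/4$. The experiment $\eta(1+\eta^2)/2$ costs $2C(\eta)$, and diluting it by one half four times gives $L(30+\eta+\eta^3)=C(\eta)/8$. Let $z=(1+\mu)^4(\eta^2-3\eta+10)$. As a polynomial in $\mu$, its coefficients in increasing order of degree are
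\begin{gather*}
8+t+t^2,\qquad32+3t+2t^2,\qquad48+2t-t^2,\qquad32-2t-4t^2,\\
8-3t-t^2,\qquad2t^2-t,\qquad t^2.
\end{gather*}
All are non-negative, so $z\in\cP$. From $(3+\eta)z=(30+\eta+\eta^3)(1+\mu)^4$ we get
\[
\tfrac14C(\eta)+L(z)=\tfrac18C(\eta)+2C(\mu),
\]
and hence $C(\eta)\le16C(\mu)$. By Axiom~\ref{ax:3} it follows that $C(t\cdot\mu)\le32tC(\mu)$ for all $t\in(0,1]$. Therefore, for every experiment $\mu$ and every $s>0$,
\begin{equation}\label{eq:crude}
L(1+s\mu)\le32\min\{s,1\}\,C(\mu).
\end{equation}

Now fix $\mu$ and let $\psi(s)=L(1+s\mu)$. Apply \eqref{eq:key} with $a=s\mu$ and $b=s'\mu$, where $s,s'>0$ and $s+s'\le1$. With $\lambda=ss'/(s+s')^2\in(0,\frac14]$, we have
\[
u=c^2\big(\lambda+(1-\lambda)c+\lambda c^2\big).
\]
The quadratic in parentheses has discriminant $(1-3\lambda)(1+\lambda)>0$, so it has two negative roots. Thus $u$ is a positive multiple of $\mu^2(1+s_1\mu)(1+s_2\mu)$ for some $s_1,s_2>0$, and \eqref{eq:crude} gives $L(u)\le66C(\mu)$. Also $\ms u\le2(s+s')^2$. Applying \eqref{eq:crude} to the experiments $u/\ms u$ and $\mu^3$, we find a constant $K$, depending only on $C(\mu)$, such that
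\begin{equation}\label{eq:almost}
|\psi(s+s')-\psi(s)-\psi(s')|\le K(s+s')^2.
\end{equation}
Taking $s=s'$ and summing a geometric series shows that $\psi^*(s)=\lim_n2^n\psi(2^{-n}s)$ exists for all $s>0$, and that $|\psi(s)-\psi^*(s)|\le2Ks^2$ for $s\le1$. By \eqref{eq:almost}, $\psi^*$ is additive. It is also non-negative, so $\psi^*(s)=\kappa s$ for some $\kappa$. Finally, for $t\in(0,1]$, Axiom~\ref{ax:3} gives
\[
C(t\cdot\mu)=2^n\,\psi\Big(\frac{2^{-n}t}{1-2^{-n}t}\Big)\longrightarrow\kappa t.
\]
The case $t=1$ shows that $\kappa=C(\mu)$.
\end{proof}

\begin{lem}\label{lem:mix}
$C(\alpha\mu+(1-\alpha)\nu)=\alpha C(\mu)+(1-\alpha)C(\nu)$ for all experiments $\mu,\nu$ and all $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
Let $\rho=\alpha\mu+(1-\alpha)\nu$, and apply \eqref{eq:key} with $a=\eps\alpha\mu$ and $b=\eps(1-\alpha)\nu$, so that $c=\eps\rho$. By Lemma~\ref{lem:dilution}, $L(1+s\eta)=\frac{s}{1+s}C(\eta)$ for every experiment $\eta$. Hence, as $\eps\downarrow0$,
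\begin{equation}\label{eq:first}
\eps C(\rho)+L(1+u)=\eps\big(\alpha C(\mu)+(1-\alpha)C(\nu)\big)+O(\eps^2).
\end{equation}
Since $L(1+u)\geq0$, we obtain $C(\rho)\le\alpha C(\mu)+(1-\alpha)C(\nu)$. This holds for all $\mu,\nu,\alpha$, so $C$ is convex.

The normalization of $1+u$ is a mixture of $1$ and the fixed experiments $\mu^k\nu^l$ with $2\le k+l\le4$, in which the latter have weights $O(\eps^2)$. By convexity, $L(1+u)=O(\eps^2)$. Now \eqref{eq:first} gives the claimed equality.
\end{proof}

Let $V=\cP-\cP$. This is a commutative algebra, and $\ms\cdot$ extends to a homomorphism from $V$ onto $\cA$. Let $V_0$ be its kernel. Let $\cM$ be the space of finite signed measures on $\Theta$, with its usual order and the total variation norm. For $p\in\cA$ and $\omega\in\cM$, we write $p\,\omega$ for the measure with density $p$ with respect to $\omega$.

\begin{lem}\label{lem:chain}
There is a linear map $m\colon V_0\to\cM$ such that
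\begin{enumerate}
\item for every experiment $\mu$, the measure $m(\mu-1)$ is positive and has total mass $C(\mu)$;
\item $m(ax)=\ms a\,m(x)$ for all $a\in V$ and $x\in V_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $x\in V_0$ has the form $t(\mu-\nu)$, with $t>0$ and $\mu,\nu$ experiments. Indeed, write $x=a-b$ with $a,b\in\cP$ and $\ms a=\ms b=p$, choose a constant $t>\Vert p\Vert_0$, and add $[t-p]$ to both $a$ and $b$. Define $\Lambda(x)=t(C(\mu)-C(\nu))$. By Lemma~\ref{lem:mix}, $\Lambda$ is well defined and linear. By Axiom~\ref{ax:2},
\[
\Lambda\big((\mu-1)(\nu-1)\big)=C(\mu\nu)-C(\mu)-C(\nu)=0.
\]
The elements $\mu-1$ span $V_0$, so $\Lambda(xy)=0$ for all $x,y\in V_0$. Hence, for $x\in V_0$ and $a\in V$, the number $\Lambda(ax)$ depends on $a$ only through $\ms a$. We write it as $\Lambda_x(\ms a)$, where $\Lambda_x$ is a linear functional on $\cA$.

Let $x=\mu-1$, and let $p\in\cA$ satisfy $0<p<1$. Since $\mu^N-1=(1+\mu+\dots+\mu^{N-1})x$,
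\[
0\le C\big([p]\mu^N+[1-p]\big)=C\big([p]+[1-p]\big)+N\Lambda_x(p)
\]
for every $N$. So $\Lambda_x(p)\geq0$. The algebra $\cA$ contains the constants and is dense in the continuous functions. By the Riesz representation theorem, $\Lambda_x$ is therefore integration against a unique positive measure $m(x)$, whose mass is $\Lambda_x(1)=C(\mu)$. By linearity, $\Lambda_x$ is integration against a unique $m(x)\in\cM$ for every $x\in V_0$. The second claim follows from $\Lambda_{ax}(p)=\Lambda_x(p\ms a)$.
\end{proof}

We keep the notation $\Lambda(x)=m(x)(\Theta)$. For nonzero $a\in\cP$, let $\hat a=[1/\ms a]\,a$. This is an experiment, and $a-[\ms a]=[\ms a](\hat a-1)$. So Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:merge}
m\big(a-[\ms a]\big)=\ms a\,m(\hat a-1)\geq0.
\end{equation}
In words, merging signals never raises the cost.

\section{The Cost of Finite Experiments}

\begin{lem}\label{lem:pot}
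There are a positively homogeneous convex map $\phi\colon\cA_+\to\cM$, with $\phi\geq0$ and $\phi(1)=0$, and a symmetric bilinear map $B\colon\cA\times\cA\to\cM$, such that:
\begin{enumerate}
\item $m(\sum_sc_s[p_s])=\sum_sc_s\phi(p_s)$ for every finite sum with $c_s\in\RR$, $p_s\in\cA_+$ and $\sum_sc_sp_s=0$.
\item $\phi(1+\eps h)=o(\eps)$ as $\eps\to0$, for every $h\in\cA$.
\item For $p\in\cA_+$ and $h\in\cA$,
\[
\phi(p+\eps h)+\phi(p-\eps h)-2\phi(p)=\eps^2\,p\,B(h/p,h/p)+o(\eps^2).
\]
\item $B(1,h)=0$ and $B(h,h)\geq0$ for all $h\in\cA$, and for all $p,q,g\in\cA$,
\begin{equation}\label{eq:cocycle}
B(pq,g)-pB(q,g)=B(p,qg)-gB(p,q).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Choose a linear map $\iota\colon\cA\to V$ with $\ms{\iota(p)}=p$ and $\iota(1)=1$, and set $\phi(p)=m([p]-\iota(p))$. Then $\phi$ is positively homogeneous, $\phi(1)=0$, and claim 1 holds. Applying \eqref{eq:merge} to $a=[p]+[q]$ shows that $\phi$ is subadditive, and hence convex.

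For $p,q\in\cA_+$ define
\[
B(p,q)=\phi(pq)-p\,\phi(q)-q\,\phi(p).
\]
Suppose $\sum_sc_sq_s=0$, and let $x=\sum_sc_s[q_s]$. Then $\sum_sc_sB(p,q_s)=m([p]x)-p\,m(x)=0$. As $\cA_+$ spans $\cA$, it follows that $B$ extends to a symmetric bilinear map on $\cA$. Clearly $B(1,\cdot)=0$. For positive $p,q,g$, both sides of \eqref{eq:cocycle} equal
\[
\phi(pqg)-p\,\phi(qg)-g\,\phi(pq)+pg\,\phi(q),
\]
and the general case follows by linearity. Evaluating $B(1+\eps h,1-\eps h)=-\eps^2B(h,h)$ from the definition gives
\begin{equation}\label{eq:second}
\begin{split}
\phi(1+\eps h)+\phi(1-\eps h)={}&\eps^2B(h,h)+\phi(1-\eps^2h^2)\\
&+\eps h\big(\phi(1+\eps h)-\phi(1-\eps h)\big).
\end{split}
\end{equation}

By convexity, $\phi(1+\eps h)/\eps$ is nondecreasing in $\eps\neq0$. It is therefore bounded in norm near $\eps=0$, and as $\eps\downarrow0$ it converges in norm to a limit $\phi'(h)$ that is sublinear in $h$. The right side of \eqref{eq:second} is consequently $O(\eps^2)$, so $\phi'(-h)=-\phi'(h)$. Thus $\phi'$ is linear. Moreover, $\phi'(1)=0$ and $\phi(p)\geq\phi'(p-1)=\phi'(p)$.

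Replace $\phi$ by $\phi-\phi'$, and define $B$ from this new $\phi$. Claim 1, homogeneity, convexity and $\phi(1)=0$ are preserved, and hence so are \eqref{eq:cocycle} and \eqref{eq:second}. In addition, we now have $\phi\geq0$ and claim 2. By claim 2, the right side of \eqref{eq:second} is $\eps^2B(h,h)+o(\eps^2)$. This proves $B(h,h)\geq0$, and it proves claim 3 for $p=1$.

For general $p$, let $x=[1+\eps h/p]+[1-\eps h/p]-2$. The left side of claim 3 equals
\[
m([p]x)=p\,m(x)=p\,\big(\phi(1+\eps h/p)+\phi(1-\eps h/p)\big),
\]
so the general case follows from the case $p=1$.
\end{proof}

For $h\in\cA$, we write $\delta h$ for the function $(i,j)\mapsto h(j)-h(i)$. Given $(\beta,M)$ as in Theorem~\ref{thm:cont}, and $p,h\in\cA$, let
\[
Q(p;h)=\int p(i)\,(\delta h)^2\,\dd\beta+\int p\,\nabla h^\top\,\dd M\,\nabla h.
\]

\begin{lem}\label{lem:form}
There is a pair $(\beta,M)$ such that $\int p\,\dd B(h,h)=Q(p;h)$ for all $p,h\in\cA$.
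\end{lem}

\begin{proof}[Proof for finite $\Theta$]
Fix $i$, let $B_i(p,q)=B(p,q)(\{i\})$, and let $1_j$ be the indicator of state $j$. Let $j$ and $k$ be distinct from each other and from $i$. Taking $p=q=1_j$ and $g=1_k$ in \eqref{eq:cocycle} gives $B_i(1_j,1_k)=0$. Set $\beta_{ij}=B_i(1_j,1_j)\geq0$. Since $B(1,\cdot)=0$,
\[
B_i(h,h)=B_i\big(h-h(i),h-h(i)\big)=\sum_{j\neq i}\beta_{ij}\big(h(j)-h(i)\big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof for a convex body]
\emph{A Hilbert space.} Identify $\cT=\cA\otimes\cA$ with the span of the functions $g(i)p(j)$ on $\Theta\times\Theta$. Let $J$ be the ideal of elements of $\cT$ that vanish on the diagonal $\Delta$. It is spanned by the functions $g(i)\,\delta p$. Define a symmetric bilinear form on $\cT$ by
\[
\big(g(i)p(j)\,\big|\,g'(i)q(j)\big)=\int gg'\,\dd B(p,q).
\]
Since $B(1,\cdot)=0$, we also have $(g(i)\delta p\,|\,g'(i)\delta q)=\int gg'\,\dd B(p,q)$.

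The form is positive semidefinite. Indeed, given $p_1,\dots,p_n$, consider the matrix of densities of the measures $B(p_k,p_l)$ with respect to a common dominating measure. Applying $B(h,h)\geq0$ to the rational combinations $h$ of the $p_k$ shows that this matrix is positive semidefinite almost everywhere.

Multiplication by $q(i)$ is clearly a symmetric operator on $J$. So is multiplication by $\delta q$. To see this, use $\delta p\,\delta q=\delta(pq)-p(i)\delta q-q(i)\delta p$. The required equality then reduces to
\[
B(pq,g)-pB(q,g)-qB(p,g)=B(p,qg)-qB(p,g)-gB(p,q),
\]
which is \eqref{eq:cocycle}. Hence every element of $\cT$ acts symmetrically on $J$. If $t>\Vert q\Vert_0$, then $t^2-q^2$ is the square of an element of $\cA$. So multiplication by $q(i)$ and multiplication by $q(j)$ both have norm at most $\Vert q\Vert_0$.

Let $H$ be the complexified completion of $J$ modulo null vectors. We have obtained two commuting unital representations on $H$ of the continuous functions on $\Theta$. By the spectral theorem, there is a projection-valued measure $E$ on $\Theta\times\Theta$ such that every $K\in\cT$ acts as $\int K\,\dd E$. For $U,W\in J$, let $\omega_{U,W}=(E(\cdot)U\,|\,W)$. This is a real measure, and
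\begin{equation}\label{eq:omega}
\int p\,\dd B(h,h)=\int p(i)\,\dd\omega_{\delta h,\delta h}.
\end{equation}

\emph{Off the diagonal.} For $U,W\in J$ we have $W^2\omega_{U,U}=\omega_{UW,UW}=U^2\omega_{W,W}$. Let $x_1,\dots,x_d$ be the coordinate functions on $\Theta$, and let $\omega=\sum_k\omega_{\delta x_k,\delta x_k}$, a finite positive measure. Summing over $W=\delta x_k$ gives $|i-j|^2\omega_{U,U}=U^2\omega$. So off $\Delta$ we have $\omega_{\delta h,\delta h}=(\delta h)^2\beta$, where $\beta=|i-j|^{-2}\omega$.

\emph{On the diagonal.} Identify $\Delta$ with $\Theta$. On the range of $E(\Delta)$, the functions $p(i)$ and $p(j)$ act in the same way, and $\delta p$ acts as zero. Therefore $\tau(p)=E(\Delta)\delta p$ satisfies the Leibniz rule $\tau(pq)=p\,\tau(q)+q\,\tau(p)$. So does the linear map
\[
\zeta(p)=\tau(p)-\sum_k(\partial_kp)\,\tau(x_k).
\]
This map vanishes on the coordinate functions, and hence on all polynomials. We claim that it vanishes identically.

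Fix $p\in\cA$, and let $\pi=\Vert E(\cdot)\zeta(p)\Vert^2$, a finite measure on $\Theta$. For any $\theta\in\Theta$, Taylor's formula with integral remainder writes $p$ as a polynomial plus $\sum_{|\gamma|=d}(x-\theta)^\gamma g_\gamma$, where $g_\gamma\in\cA$ because $\Theta$ is convex. Thus
\[
\zeta(p)=\sum_{|\gamma|=d}(x-\theta)^\gamma\,\zeta(g_\gamma).
\]
It follows that, for every $\theta$, the ball of radius $t$ about $\theta$ has $\pi$-measure $O(t^{2d})$ as $t\downarrow0$. Suppose $\pi\neq0$. Starting from a cube that contains $\Theta$, repeatedly divide into $2^d$ equal closed cubes and keep one of largest measure. The $n$th cube has measure at least $2^{-nd}\pi(\Theta)$ and diameter $O(2^{-n})$, and these cubes shrink to a point $\theta\in\Theta$. This contradicts the bound at $\theta$. Hence $\zeta(p)=0$.

We have shown that $\tau(h)=\sum_k(\partial_kh)\tau(x_k)$. So on $\Delta$ we have $\omega_{\delta h,\delta h}=\nabla h^\top M\,\nabla h$, where $M_{kl}$ is the restriction of $\omega_{\delta x_k,\delta x_l}$ to $\Delta$. This matrix-valued measure is finite and positive semidefinite. Substituting both parts into \eqref{eq:omega} completes the proof.
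\end{proof}

Given $(\beta,M)$, define for $p\in\cA_+$
\[
F_{\beta,M}(p)=\int\Big(p(i)\log\frac{p(i)}{p(j)}-p(i)+p(j)\Big)\dd\beta+\frac12\int\frac{\nabla p^\top\,\dd M\,\nabla p}{p}.
\]
For a finite experiment $\sum_s[p_s]$, the right side of \eqref{eq:lk} equals $\sum_sF_{\beta,M}(p_s)$. Direct differentiation gives
\begin{equation}\label{eq:hess}
\frac{\dd^2}{\dd\eps^2}\Big|_{\eps=0}F_{\beta,M}(p+\eps h)=Q(p;h/p).
\end{equation}
Differentiation under the integral is justified because the first integrand and its first two derivatives in $\eps$ are $O(|i-j|^2)$, locally uniformly in $\eps$.

\begin{lem}\label{lem:finite}
Let $F(p)=\phi(p)(\Theta)$, and let $(\beta,M)$ be as in Lemma~\ref{lem:form}. Then $F=F_{\beta,M}$, and \eqref{eq:lk} holds for every finite experiment.
\end{lem}

\begin{proof}
Fix $p\in\cA_+$ and let $h=p-1$. Consider $t\mapsto(F-F_{\beta,M})(1+th)$ on an open interval that contains $[0,1]$ and on which $1+th>0$. This function is continuous, since $F$ is convex. By Lemma~\ref{lem:pot}(3), Lemma~\ref{lem:form} and \eqref{eq:hess}, its second symmetric derivative is zero everywhere. By a theorem of Schwarz, a continuous function with this property is affine \citep[see][]{Zygmund}. It is $o(t)$ at $t=0$ by Lemma~\ref{lem:pot}(2), so it vanishes. Thus $F(p)=F_{\beta,M}(p)$.

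Finally, if $\sum_sp_s=1$, then Lemma~\ref{lem:pot}(1) gives
\[
C\Big(\sum_s[p_s]\Big)=\Lambda\Big(\sum_s[p_s]-1\Big)=\sum_sF(p_s).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cont}}

Given a cost $C$ that satisfies the axioms, define $\Phi(0)=0$ and, for nonzero $a\in\cP$,
\[
\Phi(a)=\Lambda\big(a-[\ms a]\big)+F(\ms a).
\]
Both terms are non-negative, by \eqref{eq:merge} and because $\phi\geq0$. By Lemma~\ref{lem:pot}(1), $\Phi$ is additive on $\cP$. It is positively homogeneous, and $\Phi(\mu)=C(\mu)$ for every experiment $\mu$.

\begin{lem}\label{lem:approx}
Let $\cD$ be $\cB$ or $\cE_r$, with $0\le r\le\infty$. If two costs on $\cD$ satisfy Axioms~\ref{ax:1}--\ref{ax:3} and agree on $\cF$, then they are equal.
\end{lem}

\begin{proof}
Let $C$ be either cost, and suppose first that $\cD=\cE_r$. We claim that there are $k$ and $K$ such that
\begin{equation}\label{eq:bound}
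\Phi(a)\le K\int w_k\,\dd a\quad\text{for all }a\in\cP.
\end{equation}
If not, then by homogeneity there are $a_n\in\cP$ with $\int w_n\,\dd a_n\le2^{-n}$ and $\Phi(a_n)\geq1$. Since the weights increase, $\sum_{n>N}a_n\in\cP$ for every $N\geq0$. Hence $\Phi(\sum_{n\geq1}a_n)\geq N$ for every $N$, which is impossible. When $\cD=\cB$, the same argument proves \eqref{eq:bound} for all $a$ concentrated on the unit ball of $G$. In either case we may choose $k$ and $K$ that work for both costs.

Fix an experiment $\mu$ and an integer $N\geq2$, and let $\eps=1/(3N)$. By separability, $G$ has a countable Borel partition into sets of $\Vert\cdot\Vert_k$-diameter at most $\eps$. So we can write $\mu=a_0+a_1+\dots+a_n$, where $a_1,\dots,a_n$ are nonzero restrictions of $\mu$ to such sets and $\int w_k\,\dd a_0\le\eps$. When $\cD=\cB$, the support of $\mu$ is compact, and we take $a_0=0$. Omitting the index $0$ if $a_0=0$, let $\mu'=\sum_l[\ms{a_l}]$. This is a finite experiment, and
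\[
C(\mu)-C(\mu')=\sum_l\Lambda\big(a_l-[\ms{a_l}]\big).
\]
Every term is non-negative, and the term $l=0$ is at most $\Phi(a_0)\le K\eps$.

Let $l\geq1$. Pick $f_0$ in the set that carries $a_l$, and let $g=a_l(G)^{-1}\int e^{f-f_0}\,\dd a_l(f)$. Then $\Vert g-1\Vert_k\le e^\eps-1$, so $\Vert\log g\Vert_k\le-\log(2-e^\eps)\le2\eps$. The experiment $\hat a_l$ is the normalized image of $a_l$ under the translation $f\mapsto f-f_0-\log g$. It is therefore concentrated on $\{\Vert f\Vert_k\le3\eps\}$. Its $N$th power is a probability measure concentrated on $\{\Vert f\Vert_k\le1\}$, where $w_k\le2^ke$. By Axiom~\ref{ax:2} and \eqref{eq:bound}, $C(\hat a_l)\le2^keK/N$. Now \eqref{eq:merge} gives
\[
\Lambda\big(a_l-[\ms{a_l}]\big)\le\Vert\ms{a_l}\Vert_0\,C(\hat a_l)\le\frac{2^keK}{N}\int w_k\,\dd a_l.
\]
Summing over $l$, we obtain
\[
0\le C(\mu)-C(\mu')\le\frac KN\Big(1+2^ke\int w_k\,\dd\mu\Big).
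\]
This holds for both costs with the same $\mu'$, and they agree at $\mu'$. Letting $N\to\infty$ shows that they agree at $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cont}]
By \S\ref{app:suff}, every cost of the form \eqref{eq:lk} is finite on $\cD$ and satisfies the axioms. Conversely, let $C$ satisfy the axioms. By Lemma~\ref{lem:finite}, it agrees with a cost of the form \eqref{eq:lk} on $\cF$. By Lemma~\ref{lem:approx}, the two agree on all of $\cD$.

It remains to prove uniqueness. Suppose $(\beta,M)$ represents $C$. Let $p,h\in\cA$ with $0<p<1$. By \eqref{eq:hess}, as $\eps\to0$,
\[
C\Big(\big[\tfrac12p(1+\eps h)\big]+\big[\tfrac12p(1-\eps h)\big]+[1-p]\Big)-C\big([p]+[1-p]\big)
=\tfrac12\eps^2Q(p;h)+o(\eps^2).
\]
Since $Q$ is linear in $p$, the cost determines $Q(p;h)$ for all $p,h\in\cA$. If $\Theta$ is finite, then $\beta_{ij}=Q(1_i;1_j)$, and we are done.

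If $\Theta$ is a convex body, polarizing $Q$ in $h$ shows that $C$ determines
\[
\int UW\,\dd\beta+\int\nabla_jU(i,i)^\top\,\dd M(i)\,\nabla_jW(i,i)
\]
for all $U,W\in J$, where $\nabla_j$ is the gradient in the second argument. Take $U=K\,\delta x_k$ and $W=\delta x_l$, with $K\in\cT$. We obtain the integral of $K$ against the finite measure that equals $\delta x_k\,\delta x_l\,\beta$ off the diagonal and $M_{kl}$ on it. By the Stone--Weierstrass theorem these measures are determined, and hence so are $\beta$ and $M$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:heavy} and~\ref{prop:tail}}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Let $C$ satisfy the axioms on $\cE_r$, with $r<1$, and let $(\beta_{ij})$ be as in Lemma~\ref{lem:finite}. Fix $i\neq j$. Let $p_n$ equal $e^{-n}$ in state $j$ and $1$ in all other states. Then $\int w_k\,\dd[p_n]\le(1+n)^r$, so $a=\sum_nn^{-2}[p_n]$ belongs to $\cP$. Since $\Phi$ is additive and non-negative, for every $N$ we have
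\[
\Phi(a)\geq\sum_{n\le N}n^{-2}F(p_n)\geq\beta_{ij}\sum_{n\le N}\frac{n-1}{n^2}.
\]
The last sum is unbounded, so $\beta_{ij}=0$. Thus $C$ vanishes on $\cF$, and by Lemma~\ref{lem:approx} it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Write $\ell=\ell_{10}$. For $s\in(0,1]$ define
\[
R_s(\mu)=\int\big(e^{-s\ell}-1+s\ell\big)\,\dd\mu_1+s^2\dkl(\mu_0\Vert\mu_1).
\]
This equals $\int g_s(\dd\mu_0/\dd\mu_1)\,\dd\mu_1$, where $g_s(y)=y^s-1-s\log y+s^2y\log y$. We have $g_s(1)=0$. Since $y^s\le1+sy$, we also have
\[
g_s''(y)=sy^{-2}\big(1-(1-s)y^s+sy\big)\geq0.
\]
So $R_s$ is an $f$-divergence. In particular, it is non-negative, Blackwell monotone, and linear in dilutions.

The function $e^{-s\ell}-1+s\ell$ is at most $s^2e^{-\ell}$ where $\ell<0$, and at most $\min\{s\ell,s^2\ell^2\}$ where $\ell\geq0$. Hence, as $s\downarrow0$, we have $R_s(\mu)=O(s^{3/2})$ for $\mu\in\cW$, and $R_s(\mu)=O(s^2)$ for $\mu\in\cB$. Fix a free ultrafilter on the positive integers, and let $R(\mu)$ be the limit of $n^{3/2}R_{1/n}(\mu)$ along it. Then $R$ is a Blackwell monotone cost on $\cW$ that satisfies Axioms~\ref{ax:1} and~\ref{ax:3} and vanishes on $\cB$.

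To check Axiom~\ref{ax:2}, let $H_s(\mu)=\int e^{-s\ell}\,\dd\mu_1$. This is multiplicative over products, and it equals $1+O(s)$ for $\mu\in\cW$. Therefore
\[
R_s(\mu\otimes\nu)-R_s(\mu)-R_s(\nu)=\big(H_s(\mu)-1\big)\big(H_s(\nu)-1\big)=O(s^2),
\]
and so $R$ is additive.

Finally, let the signals be the positive integers, with $\mu_1(n)$ proportional to $n^{-5/2}$ and $\mu_0(n)$ proportional to $e^{-n}n^{-5/2}$. Then $\ell(n)$ is $n$ plus a constant, and $\mu\in\cW$. Moreover, $R_s(\mu)\geq e^{-1}\mu_1(\ell>1/s)$, which is at least a positive constant times $s^{3/2}$ for small $s$. So $R(\mu)>0$.
\end{proof}

\end{document}
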